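\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\uS}{\underline{S}}
\newcommand{\uV}{\underline{V}}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of the near-critical asymptotics\\[1mm] for directed polymers on disordered trees}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider a directed polymer on the binary tree whose inverse temperature approaches the critical value as the length $n$ grows. Alberts and Ortgiese found the asymptotics of the partition function when the distance to criticality is of order $n^{-\delta}$, and showed that the behavior changes at $\delta=1/2$. We give a short, self-contained proof of their theorem that treats all regimes together. A crude second moment bound and an averaging argument reduce the partition function to one random walk expectation. A cyclic identity turns this into an expectation involving only the endpoint of the walk.
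\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

A directed polymer is a random path that is rewarded for visiting favorable sites of a random environment. At high temperature many paths share the weight of the Gibbs measure, and at low temperature a few exceptional paths carry it. On a tree, a setting introduced by Derrida and Spohn \cite{DS88}, the energies of the paths form a branching random walk, and the transition can be studied in detail.

Let $T$ be the infinite binary tree with root $o$. For a vertex $v$ in generation $|v|=n$, write $o=v_0,v_1,\dots,v_n=v$ for its ancestors. The environment is an i.i.d.\ family $(\om(v))_{v\in T}$ such that $\la(\beta):=\log\E[e^{\beta\om}]$ is finite for every $\beta\in\R$. The energy of $v$ and the partition function are
\[
H(v)=-\sum_{j=1}^{|v|}\om(v_j),\qquad Z_n(\beta)=\sum_{|v|=n}e^{-\beta H(v)}.
\]
We assume that the equation
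\begin{equation}\label{eq:critical}
\la(\beta_c)+\log 2=\beta_c\la'(\beta_c)
\end{equation}
has a solution $\beta_c\in(0,\infty)$. Then $\om$ is not constant, so $\sigma^2:=\beta_c^2\la''(\beta_c)>0$.

For $\beta\ge0$, the martingale $Z_n(\beta)/\E Z_n(\beta)$ has a positive limit exactly when $\beta<\beta_c$, see \cite{KP76,Big77a}. Hu and Shi \cite{HS09} proved that at $\beta_c$ it decays like $n^{-1/2+o(1)}$. A\"id\'ekon and Shi \cite{AS14} found the exact normalization, and Boutaud and Maillard \cite{BM19} simplified their proof.

Alberts and Ortgiese \cite{AO13} let $\beta$ tend to $\beta_c$ with $n$ and proved Theorem~\ref{thm:main} below. They estimate fractional moments using a spine decomposition, results from \cite{HS09} and the Koml\'os--Major--Tusn\'ady coupling. Pain \cite{Pain18} later obtained a finer result for general branching random walks: the rescaled partition function converges in probability to a multiple of the limit of the derivative martingale. His proof builds on \cite{AS14} and on Madaule \cite{Mad16}, and uses a spine decomposition and a peeling lemma. We do not recover this finer result. Our aim is to prove the theorem of \cite{AO13} with none of these tools.

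\subsection{Main results}

Define the normalized energy and the corresponding partition functions by
\[
V(v)=\beta_cH(v)+|v|\,(\la(\beta_c)+\log2),\qquad W_{n,t}=\sum_{|v|=n}e^{-tV(v)}.
\]
For $\delta>0$, the perturbed partition functions are $W_n^{\pm,\delta}=W_{n,1\pm n^{-\delta}}$.

\begin{thm}[{\cite[Theorem 1.1]{AO13}}]\label{thm:main}\leavevmode
\begin{enumerate}
\item For $\delta\ge1/2$, we have $W_n^{\pm,\delta}=n^{-1/2+o(1)}$ in probability.
\item For $0<\delta<1/2$, we have $W_n^{-,\delta}=\exp\big\{\tfrac12\beta_c^2\la''(\beta_c)\,n^{1-2\delta}(1+o(1))\big\}$ almost surely.
\item For $0<\delta<1/2$, we have $W_n^{+,\delta}=n^{2\delta-3/2+o(1)}$ in probability.
\end{enumerate}
\end{thm}

We prove a slightly stronger statement that covers the three cases at once. Let
\[
\psi(t)=\log\E W_{1,t}=\log2+\la(t\beta_c)-t(\la(\beta_c)+\log2),
\]
so that $\E W_{n,t}=e^{n\psi(t)}$. The function $\psi$ is smooth and convex, and \eqref{eq:critical} gives
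\begin{equation}\label{eq:psi}
\psi(1)=\psi'(1)=0,\qquad\psi''(1)=\sigma^2,\qquad\psi\ge0.
\end{equation}
Fix $\delta>0$ and a sign, write $\theta=\theta_n=\pm n^{-\delta}$, and set
\[
\rho_n=\begin{cases}
n^{-1/2}&\text{if }\delta\ge1/2,\\
n^{-\delta}e^{n\psi(1-n^{-\delta})}&\text{if }\delta<1/2\text{ and }\theta<0,\\
n^{2\delta-3/2}&\text{if }\delta<1/2\text{ and }\theta>0.
\end{cases}
\]

\begin{thm}\label{thm:bounds}\leavevmode
\begin{enumerate}
\item The sequence $W_n^{\pm,\delta}/\rho_n$ is tight.
\item For each $\eps>0$, almost surely $W_n^{\pm,\delta}\ge n^{-\eps}\rho_n$ for all large $n$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:bounds}]
Parts (i) and (iii) are immediate. For (ii), Markov's inequality and the Borel--Cantelli lemma give $W_n^{-,\delta}\le n^2e^{n\psi(1-n^{-\delta})}$ for all large $n$, almost surely. Together with the almost sure lower bound and \eqref{eq:psi}, this shows that almost surely
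\[
\log W_n^{-,\delta}=n\psi(1-n^{-\delta})+O(\log n)=\tfrac12\sigma^2n^{1-2\delta}(1+o(1)).\qedhere
\]
\end{proof}

\subsection{Organization and idea of the proofs}

Let $Y$ be the part of the partition function that comes from paths along which $V$ stays positive. The proof rests on two observations.

The first is that a very poor second moment bound, $\E[Y^2]\le n^3(\E Y)^2$, is enough. It implies that the average of $n^5$ independent copies of $Y$ is close to $\E Y$. Such copies cost almost nothing: after $O(\log n)$ generations there are $n^5$ vertices of weight $e^{-V}\ge n^{-5-\eps}$, and each is the root of its own subtree. Their number makes up for their small weight, up to a factor $n^{-\eps}$.

The second is that the first moment needs no estimates for conditioned random walks. If we weight a walk $S$ by the positive part of its minimum, instead of the indicator that it stays positive, then rotating the increments removes the constraint exactly. What remains is
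\[
\frac1n\,\E\big[S_n^+e^{-\theta S_n}\big],
\]
and the three values of $\rho_n$ are the three regimes of this expression.

The ingredients have earlier sources. The many-to-one formula goes back to \cite{KP76}, and our upper bound is the usual barrier argument, as in \cite{AS10}. The cyclic identity is classical, see Dwass \cite{Dw62}. Rotation arguments were applied to the minimum of a branching random walk by McDiarmid \cite{McD95} and by Addario-Berry and Reed \cite{ABR09}. Lemma~\ref{le:many} is a weak form of Biggins' large deviation theorem \cite{Big77b}, proved by the classical method of embedding a Galton--Watson process. Restarting from an early generation is also standard. In \cite{McD95,AS10,AO13} it is used to find one good subtree, while \cite{BM19}, which is closest to us on this point, sums over the subtrees. The simplification here comes from averaging over polynomially many subtrees of nearly optimal weight, so that the second moment requires no random walk estimate at all.

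Section~\ref{sec:walk} introduces the random walk and states the one estimate we need for it. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the two parts of Theorem~\ref{thm:bounds}, and Section~\ref{sec:evaluate} proves the estimate. Beyond basic martingale theory, we use only the central limit theorem and the Berry--Esseen inequality.

\medskip
\noindent{\bf Notation:} The letters $c,C$ denote positive constants that do not depend on $n$ and may differ between occurrences. We write $x^+=\max(x,0)$ and $\uV(v)=\min_{1\le j\le|v|}V(v_j)$. We always take $n\ge2$, so that $|\theta|<1$.

\section{The associated random walk}\label{sec:walk}

The increments $V(v_j)-V(v_{j-1})$ are i.i.d.\ copies of a variable $X$ with $2\E[e^{-X}]=1$. Let $(S_j)_{j\ge0}$ be a random walk started at $0$ with step distribution $2e^{-x}\,\p(X\in dx)$, and put $\uS_N=\min_{1\le j\le N}S_j$. Since generation $N$ has $2^N$ vertices, for every measurable $F\ge0$ we have the many-to-one formula
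\begin{equation}\label{eq:mto}
\E\Big[\sum_{|v|=N}e^{-V(v)}F(V(v_1),\dots,V(v_N))\Big]=\E\big[F(S_1,\dots,S_N)\big].
\end{equation}
In particular,
\begin{equation}\label{eq:mgf}
\E[e^{-sS_N}]=e^{N\psi(1+s)}\qquad\text{for all }s\in\R.
\end{equation}
By \eqref{eq:psi}, the steps have mean zero and variance $\sigma^2$.

\begin{prop}\label{prop:walk}
Let $N=N_n$ be integers with $N=n+O(\log n)$. Then for all large $n$,
\[
c\rho_n\le\E\big[(\uS_N)^+e^{-\theta S_N}\big]\le C\rho_n.
\]
\end{prop}

Here, as everywhere, $\theta$ means $\theta_n$. The proof is in Section~\ref{sec:evaluate} and does not use Sections~\ref{sec:upper} or~\ref{sec:lower}.

\section{Upper bounds}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}(i)]
Fix $a>0$. The process $(W_{n,1})_{n\ge0}$ is a nonnegative martingale of mean one, and $W_{|v|,1}\ge e^{-V(v)}$ for every $v$. By the maximal inequality, the event $A=\{\inf_{v\in T}V(v)\ge-a\}$ therefore has probability at least $1-e^{-a}$. By \eqref{eq:mto},
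\begin{equation}\label{eq:barrier}
\E\big[W_n^{\pm,\delta}\ind_A\big]\le\E\big[e^{-\theta S_n}\ind_{\{\uS_n\ge-a\}}\big].
\end{equation}

We lift the barrier above zero by adding a few initial steps. Choose $b>0$ with $\p(S_1\ge b)>0$ and an integer $k$ with $(k-1)b\ge a$. Let $B$ be the event that each of the first $k$ steps is at least $b$. If $B$ occurs and $S_{k+j}-S_k\ge-a$ for $1\le j\le n$, then $\uS_{n+k}\ge b$. Since $e^{-\theta S_k}\ge e^{-S_k}$ on $B$, independence gives
\[
\E\big[(\uS_{n+k})^+e^{-\theta S_{n+k}}\big]\ge b\,\E\big[e^{-S_k}\ind_B\big]\,\E\big[e^{-\theta S_n}\ind_{\{\uS_n\ge-a\}}\big].
\]
By Proposition~\ref{prop:walk}, the right side of \eqref{eq:barrier} is thus at most $C_a\rho_n$ for large $n$, where $C_a$ depends on $a$. Markov's inequality yields
\[
\limsup_{n\to\infty}\p\big(W_n^{\pm,\delta}>x\rho_n\big)\le e^{-a}+C_a/x.
\]
Let $x\to\infty$ and then $a\to\infty$.
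\end{proof}

\section{Lower bounds}\label{sec:lower}

The lower bound follows from two lemmas. The first bounds the moments of the truncated partition function, and the second supplies the roots of its independent copies.

\begin{lemma}\label{le:moments}
Let $N=N_n<n$ be integers with $N=n+O(\log n)$, and let
\[
Y=\sum_{|v|=N}e^{-(1+\theta)V(v)}\ind_{\{\uV(v)>0\}}.
\]
Then for all large $n$ we have $\E Y\ge c\rho_n/\log n$ and $\E[Y^2]\le n^3(\E Y)^2$.
\end{lemma}

\begin{proof}
Put $t=\min(1,1+\theta)\in(0,1]$ and $M=e^{n\psi(t)}\ge1$. In the three cases defining $\rho_n$, the quantity $M$ is respectively bounded, equal to $n^\delta\rho_n$, and equal to $1$. Hence, for large $n$,
\begin{equation}\label{eq:M}
M\le n^{3/2}\rho_n.
\end{equation}

{\bf Step 1.} \emph{The first moment.} By \eqref{eq:mto}, $\E Y=\E[e^{-\theta S_N}\ind_{\{\uS_N>0\}}]$. Since $\uS_N\le S_1$, and $x\le n^{-2}e^{3x}$ for $x\ge\log n$, we have
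\[
(\uS_N)^+\le\big(\log n+n^{-2}e^{3S_1}\big)\ind_{\{\uS_N>0\}}.
\]
Also $e^{-\theta S_N}\le e^{(1-t)S_N}$ when $S_N>0$. Proposition~\ref{prop:walk} and \eqref{eq:mgf} now give
\[
c\rho_n\le(\log n)\,\E Y+n^{-2}\,\E\big[e^{3S_1+(1-t)S_N}\big]\le(\log n)\,\E Y+Cn^{-2}M.
\]
The last term is $o(\rho_n)$ by \eqref{eq:M}, which proves the first claim.

{\bf Step 2.} \emph{The second moment.} Note that $Y\le W_{N,t}$. Fix $v$ with $|v|=N$, condition on $\om(v_1),\dots,\om(v_N)$, and suppose that $\uV(v)>0$. For $0\le j<N$, the vertices whose last common ancestor with $v$ is $v_j$ contribute to $W_{N,t}$ an amount with conditional mean
\[
\tfrac12\,e^{-tV(v_j)}e^{(N-j)\psi(t)}\le M.
\]
The vertex $v$ itself contributes at most $1\le M$. So the conditional mean of $W_{N,t}$ is at most $(N+1)M\le nM$. Multiplying by the term of $Y$ indexed by $v$, taking expectations and summing over $v$, we obtain
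\[
\E[Y^2]\le\E[Y\,W_{N,t}]\le nM\,\E Y.
\]
Finally, $M\le n^2\,\E Y$ for large $n$, by \eqref{eq:M} and Step 1.
\end{proof}

\begin{lemma}\label{le:many}
For each $\eps>0$ there are deterministic integers $1\le m_n=O(\log n)$ with the following property. Almost surely, for all large $n$, at least $n^5$ vertices $u$ in generation $m_n$ satisfy $V(u)\le(5+\eps)\log n$.
\end{lemma}

\begin{proof}
Let $\eta=\eps/3$. For an integer $\ell\ge1$ put $L=\sqrt\ell$, and let $\mu$ be the expected number of vertices $u$ in generation $\ell$ with $V(u)\le(5+2\eta)L$. By \eqref{eq:mto},
\[
\mu=\E\big[e^{S_\ell}\ind_{\{S_\ell\le(5+2\eta)L\}}\big]\ge e^{(5+\eta)L}\,\p\big(5+\eta\le S_\ell/\sqrt\ell\le5+2\eta\big).
\]
By the central limit theorem, this probability has a positive limit as $\ell\to\infty$. We can therefore fix $\ell$ such that $\mu>e^{5L}$.

Starting from a vertex $w$, keep those descendants $u$ with $|u|=|w|+\ell$ and $V(u)-V(w)\le(5+2\eta)L$, and repeat this from every vertex kept. The number $K_j(w)$ of vertices kept in round $j$ is a Galton--Watson process with bounded offspring of mean $\mu>1$. Thus $K_j(w)/\mu^j$ is an $L^2$-bounded martingale of mean one, and its limit is positive with positive probability.

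For $i\ge1$, let $w^{(i)}$ be the sibling of the leftmost vertex in generation $i\ell$. These vertices have disjoint subtrees, so almost surely the limit is positive for some $w^{(i)}$. For this $i$ and all large $k$ we have $K_{k-i}(w^{(i)})\ge e^{5kL}$. The vertices counted here lie in generation $k\ell$ and satisfy
\[
V(u)\le V(w^{(i)})+(5+2\eta)kL.
\]
Take $k=\lceil(\log n)/L\rceil$ and $m_n=k\ell$. Then $e^{5kL}\ge n^5$, and the right side above is at most $(5+3\eta)\log n$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}(ii)]
Fix $\eps>0$, take $m=m_n$ from Lemma~\ref{le:many}, and let $Y$ be as in Lemma~\ref{le:moments} with $N=n-m$. For $|u|=m$, let $Y(u)$ be the copy of $Y$ defined on the subtree rooted at $u$, with energies $V(v)-V(u)$. These copies are i.i.d.\ and independent of the environment in the first $m$ generations, and
\[
W_n^{\pm,\delta}\ge\sum_{|u|=m}e^{-(1+\theta)V(u)}\,Y(u).
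\]
Let $U_n$ consist of the $n^5$ leftmost vertices in generation $m$ with $V(u)\le(5+\eps)\log n$, and set $U_n=\emptyset$ if there are fewer than $n^5$ such vertices. Conditioning on the first $m$ generations, Chebyshev's inequality and Lemma~\ref{le:moments} give, for large $n$,
\[
\p\Big(U_n\ne\emptyset,\ \sum_{u\in U_n}Y(u)<\tfrac12n^5\,\E Y\Big)\le\frac{4\,\E[Y^2]}{n^5(\E Y)^2}\le\frac4{n^2}.
\]
By the Borel--Cantelli lemma and Lemma~\ref{le:many}, almost surely for all large $n$,
\[
W_n^{\pm,\delta}\ge n^{-(1+\theta)(5+\eps)}\cdot\tfrac12n^5\,\E Y\ge n^{-2\eps}\rho_n.
\]
The last step uses $\theta\to0$ and $\E Y\ge c\rho_n/\log n$. Since $\eps$ was arbitrary, this proves the claim.
\end{proof}

\section{Evaluating the random walk expression}\label{sec:evaluate}

It remains to prove Proposition~\ref{prop:walk}. We first remove the minimum with the cyclic identity (see \cite{Dw62}), whose proof we include.

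\begin{lemma}\label{le:cyclic}
For every $N\ge1$ and every measurable $h\ge0$,
\[
\E\big[(\uS_N)^+h(S_N)\big]=\frac1N\,\E\big[S_N^+h(S_N)\big].
\]
\end{lemma}

\begin{proof}
Repeat the first $N$ steps periodically, and let $s_0=0,s_1,s_2,\dots$ be the partial sums, so that $s_{j+N}=s_j+S_N$. Put $D_i=\min_{1\le j\le N}(s_{i+j}-s_i)$. Rotating the steps preserves their joint law and their sum, so $(D_i,S_N)$ has the law of $(\uS_N,S_N)$ for each $i$. It therefore suffices to show that
\[
\sum_{i=0}^{N-1}D_i^+=S_N^+.
\]
If $S_N\le0$, both sides vanish because $D_i\le S_N$. If $S_N>0$, let $g_i=\min_{j\ge i}s_j$. Then $g_{i+1}=s_i+D_i$ and $g_i=\min(s_i,g_{i+1})$, so $D_i^+=g_{i+1}-g_i$. The sum telescopes to $g_N-g_0=S_N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:walk}]
Let $f(x)=x^+e^{-\theta x}$. By Lemma~\ref{le:cyclic}, we must show that $\E f(S_N)$ lies between two positive constant multiples of $n\rho_n$.

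\medskip
\emph{Small perturbations: $\delta\ge1/2$.} Here $|\theta|\le n^{-1/2}$. The Cauchy--Schwarz inequality, \eqref{eq:mgf} and \eqref{eq:psi} give
\[
\E f(S_N)\le\sigma\sqrt N\,e^{N\psi(1+2\theta)/2}\le C\sqrt n.
\]
By the central limit theorem,
\[
\E f(S_N)\ge e^{-2}\sqrt n\;\p\big(\sqrt n\le S_N\le2\sqrt n\big)\ge c\sqrt n.
\]

\emph{Large negative perturbations: $\theta=-n^{-\delta}$ with $\delta<1/2$.} Differentiating \eqref{eq:mgf}, and using \eqref{eq:psi} and $(N-n)\theta^2\to0$, we find
\[
\E\big[S_Ne^{-\theta S_N}\big]=-N\psi'(1+\theta)\,e^{N\psi(1+\theta)}\sim\sigma^2n\rho_n.
\]
Since $|f(x)-xe^{-\theta x}|\le|x|$, the left side differs from $\E f(S_N)$ by at most $\sigma\sqrt N$. This is negligible because $n\rho_n\ge n^{1-\delta}$.

\medskip
\emph{Large positive perturbations: $\theta=n^{-\delta}$ with $\delta<1/2$.} Let $G$ be a centered Gaussian variable with variance $\sigma^2N$. The steps are i.i.d., centered and have a finite third moment, so the Berry--Esseen inequality \cite[Section XVI.5]{Fel71} gives
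\[
\sup_{x\in\R}\big|\p(S_N\le x)-\p(G\le x)\big|\le CN^{-1/2}.
\]
Integrating by parts and using $\int|f'|=2\max f\le1/\theta$, we get
\[
\big|\E f(S_N)-\E f(G)\big|\le Cn^{\delta-1/2}.
\]
On the other hand, $N\theta^2\to\infty$, so the substitution $y=\theta x$ and dominated convergence give
\[
\E f(G)=\frac{\theta^{-2}}{\sigma\sqrt{2\pi N}}\int_0^\infty y\exp\Big\{-y-\frac{y^2}{2\sigma^2N\theta^2}\Big\}\,dy\sim\frac{n^{2\delta-1/2}}{\sigma\sqrt{2\pi}}=\frac{n\rho_n}{\sigma\sqrt{2\pi}}.
\]
This dominates the error $Cn^{\delta-1/2}$, which completes the proof.
\end{proof}

\end{document}
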